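# Escape and Confinement of Passive Tracers at an Arbitrarily Weak Slow Bond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two passive tracers are studied in the maximal-current steady state of the totally asymmetric simple exclusion process (TASEP) with a slow bond (SB) of rate $r$. Simulations by Soh and Ha found that a strong SB repels the advected tracer and confines the anti-advected one, but left the weak SB regime unresolved. We prove that both effects occur for every $r<1$. The advected tracer escapes almost surely with velocity $\pm\sqrt{1-4J}$, where $J$ is the current. The anti-advected tracer has a limiting distribution $\pi$ if and only if $r<1$, and $e^{-C|x|}\le\pi(x)\le e^{-c|x|/\log^6|x|}$ for large $|x|$. The tail exponent is therefore $1$, rather than the fitted value of about $0.6$.

## 1. Introduction

In a driven system with a conserved density, one local defect can alter the steady state at all distances. The simplest example is the TASEP with a single bond of rate $r<1$. Janowsky and Lebowitz [1] argued that every such SB lowers the maximal current $J$ below $1/4$, whereas later simulations [2] suggested a threshold near $1-r=0.2$. Basu, Sidoravicius and Sly [3] proved that there is no threshold. Basu, Sarkar and Sly [4] constructed the steady state. Sarkar, Sly and Zhang [5] showed that $1/4-J$ vanishes faster than any power of $1-r$.

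Soh and Ha [6] probed the SB with passive tracers of the kind studied by Drossel and Kardar [7]. Their *positive* tracer, which they identify with the second-class particle, drifted away from a strong SB. Their *negative* tracer was confined by a strong SB, with a stationary law fitted by $\exp(-\mathrm{const}\,|x|^\gamma)$, $\gamma\simeq0.6$. For $1-r<0.2$, the first showed little or no drift and the second kept spreading.

The inequality $J<1/4$ does not settle these questions. Without a defect, the second-class particle has velocity $1-2\rho$ at density $\rho$ [8], but at the SB one must exclude repeated returns. The negative tracer is a random walk in a conservative dynamic environment. Confinement requires its velocity to be strictly negative at densities arbitrarily close to $1/2$.

For *symmetric* exclusion, the corresponding statement was conjectured in [9] and proved by Conchon-Kerjan, Kious and Rodriguez [10], with a deviation bound $\exp(-(\log n)^{3/2})$. For asymmetric exclusion, the law of large numbers in [11] assumes large local drifts, and the general case is left open in [12]. We know of no earlier rigorous result on the long-time behavior of either tracer at a SB.

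In this paper, we treat both tracers for all $r<1$. Our velocity estimate follows the strategy of [10]: create a gap between two walkers by a rare event, preserve it by recoupling their environments, and pass to larger scales at a small cost in density. We supply the coupling estimate for the TASEP and allow tracers with vanishing jump rates. We also propagate exponential moments, which gives nearly exponential bounds.

Section 2 defines the model. Section 3 states and proves the results, and Section 4 discusses their scope.

## 2. Model

### 2.1 TASEP with a SB

For $\eta\in\{0,1\}^{\mathbb Z}$, let $\eta(I)$ be the number of particles in $I$. Bond $x$ joins the sites $x$ and $x+1$ and carries a Poisson clock. At each ring, a particle at $x$ moves to $x+1$ if that site is empty. Bond $0$ has rate $r\in(0,1]$ and all others have rate $1$. The case $r=1$ is called *homogeneous*; it preserves the Bernoulli measures $\nu_a$. Ordered configurations driven by the same clocks stay ordered.

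Start the process at time $s$ from the step $\mathbf 1_{\{x\le0\}}$. Let $Q_{s,t}$ count the jumps across bond $0$ up to time $t$, and put $J=\lim_t \mathbb EQ_{0,t}/t>0$. We use three known facts.

* **(F1)** If $r<1$, then $J<1/4$ [3, Theorem 2].
* **(F2)** If $r<1$, the law of the process started from the step converges weakly to an invariant measure $\mu_r$ [4, Theorem 1].
* **(F3)** In the homogeneous TASEP, a particle with a Bernoulli($a$) configuration to its right moves as a Poisson process of rate $1-a$ [13, Section VIII.4].

We call $\mu_r$ the *steady state* and set $\mu_1=\nu_{1/2}$. By (F2), its mean current is $J$. Define
$$\Delta=\sqrt{1-4J},\qquad \rho_*=\tfrac12(1-\Delta),\qquad\text{so that}\quad \rho_*(1-\rho_*)=J .$$
The dynamics and $\mu_r$ are invariant under the *reflection* $\eta(x)\mapsto1-\eta(1-x)$.

### 2.2 Physical quantities of interest

**Positive tracer.** Obtain $\eta_0^+$ and $\eta_0^-$ from $\eta_0$ by filling and emptying a site $X_0$. Run both with the same clocks. They differ at exactly one site $X_t$, the position of the second-class particle.

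**Negative tracer.** This tracer lives on bonds and does not affect $\eta$. From $y$ it jumps right at rate $q(\eta(y),\eta(y+1))$ and left at rate $q(1-\eta(y+1),1-\eta(y))$, where
$$0\le q(0,0)\le q(1,0)<q(0,1)\le q(1,1).\tag{1}$$
The rule stated in Section 2 of [6], right across particles and left across holes, is $q(i,j)=j$. Condition (1) also allows other conventions at local extrema of the interface, as well as thermal noise. Reflection maps the tracer position $Y$ to $-Y$.

To couple tracers, give each bond Poisson processes of left and right *arrows* of rate $q(1,1)$, with marks uniform on $(0,q(1,1)]$. A tracer follows an arrow if the mark is at most its current rate. A *test arrow* has its mark in $(q(1,0),q(0,1)]$. A right test arrow at $y$ is followed exactly when $\eta(y+1)=1$, and a left one exactly when $\eta(y)=0$.

Fix an integer $\kappa\ge\max(1,4q(1,1))$. The construction has two immediate properties.

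* **(M)** Let $Y$ and $Z$ use the same arrows in environments $\eta$ and $\xi$. The order $Y\le Z$ persists as long as $\eta\le\xi$ at the two sites adjacent to $Y$.
* **(S)** The number of jumps in time $s$ is dominated by a Poisson variable of mean $\kappa s/2$. It exceeds $\kappa s$ with probability at most $e^{-cs}$.

Positive constants $c,C$ may change from line to line. They may depend on $r$, $q$ and other fixed parameters. A *dyadic* number is a power of two.

## 3. Analytic results

**Theorem 1 (positive tracer).** *Let $r<1$ and $\eta_0\sim\mu_r$. For every starting site, almost surely $X_t$ crosses the SB finitely often and $X_t/t$ converges to $+\Delta$ or $-\Delta$. If $X_0$ is uniform on $\{0,1\}$, each sign has probability $1/2$.*

**Theorem 2 (negative tracer).** *Assume (1), and let $\eta_0\sim\mu_r$.*

*(a) If $r<1$, the law of $Y_t$ converges, in total variation and with all moments, to a symmetric law $\pi$ that does not depend on $Y_0$. For all large $|x|$,*
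$$e^{-C|x|}\le\pi(x)\le\exp\!\big(-c|x|/\log^6|x|\big).\tag{2}$$

*(b) If $r=1$, then $\mathbb P(Y_t=x)\to0$ for every $x$.*

### 3.1 Heights and densities

Define heights by $N_t(x-1)-N_t(x)=\eta_t(x)$, with $N_t(x)$ increasing by one at each jump across bond $x$. A ring at $x$ performs the update
$$N(x)\leftarrow\min\{N(x-1),\,N(x+1)+1\}.$$
This gives a path form of the standard variational description (compare [14]).

A *backward path* $\gamma$ from $(x,t)$ runs down in time. Whenever it meets a ring at its position, it steps left at cost $0$ or right at cost $1$. Then $N_t(x)\le N_s(\gamma_s)+\text{cost}$ for all $s\le t$. Some path gives equality for all $s$, and we call such a path *optimal*.

Let $N$ and $N'$ use the same clocks along $\gamma$, and put $G=N-N'$. Subtracting the two relations gives
$$G_t(x)\ge G_s(\gamma_s)\ \text{ if $\gamma$ is $N$-optimal},\qquad G_t(x)\le G_s(\gamma_s)\ \text{ if $\gamma$ is $N'$-optimal}.\tag{3}$$
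Suppose an $N$-optimal path from $(x,t)$ meets an $N'$-optimal path from $(x-1,t)$. Then $G_t(x)\ge G_t(x-1)$, that is, $\eta_t(x)\le\eta'_t(x)$. This is the familiar crossing argument (see [15]). Two paths cannot exchange order without meeting.

Let $\zeta^a$ denote a stationary homogeneous TASEP of density $a$, with heights $N^a$ and $N^a_0(0)=0$. It shares the clocks of the process it is compared with, except that it has its own clock at a SB. Constants in Lemmas 1 and 2 are uniform over densities in compact subsets of $(0,1)$.

**Lemma 1.** *For $n\ge1$ and small $\theta>0$, the following hold outside an event of probability $Cn^2e^{-c\theta^4n}$.*

*(a) All backward paths from $[-n,n]\times[0,n]$ stay in $[-4n,4n]$.*

*(b) $|N^a_s(y)-a(1-a)s+ay|\le\theta^2n$ for $|y|\le4n$ and $0\le s\le n$.*

*(c) Every $N^a$-optimal path from $(x,t)\in[-n,n]\times[0,n]$ satisfies $|x-\gamma_s-(1-2a)(t-s)|\le5\theta n$ for $0\le s\le t$.*

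*Proof.* Failure of (a) requires successive rings along $3n$ consecutive bonds within time $n$. This has probability at most $Ce^{-cn}$.

For (b), let $P_s$ be the position of the particle that is initially first to the right of $0$. Then $N^a_s(0)=\zeta^a_s((0,P_s))$. By (F3), $P_s$ concentrates at $(1-a)s$, and the counts $\zeta_s^a(I)$ in fixed intervals are binomial. Chernoff and union bounds give (b) at integer times. Monotonicity in $s$ gives the remaining times.

For (c), impose (b) also at the densities $a'=a\pm\theta$. Put $u=t-s$ and $w=x-\gamma_s$. The cost of $\gamma$ equals the increment of $N^a$ along it and is at least that of $N^{a'}$. Hence
$$a'(1-a')u-a'w\le a(1-a)u-aw+4\theta^2n .$$
This says $\pm\theta[(1-2a)u-w]\le\theta^2u+4\theta^2n\le5\theta^2n$. ∎

**Lemma 2 (ordering).** *Let $1\le t\le R$ and $\Lambda\le\delta^2t/64$. Suppose that*
$$\eta_0(I)\le a|I|+\Lambda,\qquad \xi_0(I)\ge(a+\delta)|I|-\Lambda$$
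*for all intervals $I\subset[-9R,9R]$. Run both as homogeneous TASEPs with the same clocks. Outside an event of probability $CR^3e^{-c\delta^4t}$, we have $\eta_s\le\xi_s$ on $[-R,R]$ for all $s\in[t,R]$.*

*Proof.* We may assume that $\delta t$ is large. Fix $|x|\le5R$. Apply Lemma 1 around $x$ with $n=t$ and $\theta=\delta/40$, at the densities $b=a+\delta/4$ and $b'=a+3\delta/4$.

Let $y$ and $z$ be the endpoints at time $0$ of optimal paths from $(x,t)$ for $\eta$ and $\zeta^b$. With $G=N^\eta-N^b$, (3) gives $G_0(y)\le G_0(z)$. If $y>z$, then
$$0\ge\zeta_0^b((z,y])-\eta_0((z,y])\ge\tfrac\delta4(y-z)-\Lambda-2\theta^2t ,$$
so $y-z\le\delta t/8$. In either case, Lemma 1(c) yields $y\le x-(1-2b)t+\delta t/4$.

Likewise, a $\xi$-optimal path from $(x-1,t)$ ends at some $y'\ge x-1-(1-2b')t-\delta t/4$. Thus $y'-y\ge\delta t/2-1\ge0$. The two paths meet, so $\eta_t(x)\le\xi_t(x)$.

A union bound gives order on $[-5R,5R]$ at time $t$. By Lemma 1(a), sites outside this interval do not influence $[-R,R]$ before time $R$, so the order persists there. ∎

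We will check the hypothesis with Hoeffding's inequality in the form
$$\nu_a\big(\,|\eta(I)-a|I||>\delta|I|+\Lambda\,\big)\le2e^{-8\delta\Lambda}.\tag{4}$$

The next lemma is the only place where the SB enters the density estimates. It is a quantitative, one-sided form of the comparison in [4].

**Lemma 3.** *Let $r<1$ and $\rho_*<a<1/2$. There is a coupling of $\eta\sim\mu_r$ and $\zeta\sim\nu_a$ such that*
$$\mathbb P(\eta(x)>\zeta(x))\le Ce^{-cx},\qquad x\ge1.\tag{5}$$
*In the steady state, almost surely $(N_t(0)-N_0(0))/t\to J$ and $\eta_0((0,n])/n\to\rho_*$.*

*Proof.* For every configuration, $N_s(y)-N_s(0)\le\max(-y,0)$, which is the height profile of the step. The update rule is monotone, so
$$N_t(0)-N_s(0)\le Q_{s,t}.\tag{6}$$
In particular $Q$ is subadditive. Cutting time into long independent blocks gives
$$\mathbb P(Q_{0,m}>(J+\beta)m)\le Ce^{-cm}\qquad\text{for each }\beta>0.\tag{7}$$

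Start $\eta$ from the step. Choose $b\in(\rho_*,a)$ and couple $\zeta^b\le\zeta^a$. Let $K=2/(1-2a)$, let $x$ be large, and take an integer $t\ge Kx$.

Follow an $\eta$-optimal path from $(x,t)$, and optimal paths for $\zeta^a$ and $\zeta^b$ from $(x-1,t)$. Let $u,u_a,u_b$ be the elapsed times until they first reach $0$, with $u=t$ if the first path never does. By Lemma 1(c), except with probability $Ce^{-cx}$,
$$u_b+cx\le u_a<Kx.$$

If $u\le u_a$, the first two paths meet before using any clock at bond $0$. Hence $\eta_t(x)\le\zeta_t^a(x)$.

If $u>u_a$, put $G=N-N^b$. By (3),
$$G_t(x)\ge G_{t-u}(0),\qquad G_t(x-1)\le G_{t-u_b}(0).$$
The first bound also holds if the path never reaches $0$, because $G_0(y)\ge G_0(0)$ for $y\ge0$.

Now $b(1-b)>J$. By (6), (7) and Lemma 1(b), the current of $\zeta^b$ across bond $0$ exceeds that of $\eta$ on every time interval of length at least $cx$ that ends in $[t-Kx,t]$. The exceptional probability is at most $\sum_{m\ge cx}Cxm^2e^{-cm}\le Ce^{-c'x}$. Therefore $G_{t-u_b}(0)\le G_{t-u}(0)$, and $\eta_t(x)\le\zeta^b_t(x)\le\zeta_t^a(x)$.

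Letting $t\to\infty$ along a subsequence and using (F2) proves (5).

Next, extend the steady state to all real times. By the ergodic theorem, $(N_t(0)-N_0(0))/t$ has a common limit as $t\to\pm\infty$, with mean $J$. The limit is at most $J$ by (6) and (7), so it equals $J$.

By (5) and the Borel–Cantelli lemma, $\limsup\eta_0((0,n])/n\le\rho_*$. For the lower bound, start a copy of $\zeta^a$ at time $-Kn$. Its optimal path from $(n,0)$ first reaches $0$ at a time $-u$, where $u=n/(1-2a)+o(n)$ almost surely. With $G=N-N^a$,
$$G_0(n)\le G_{-u}(0)=G_0(0)+(a(1-a)-J)u+o(n).$$
Hence $\liminf\eta_0((0,n])/n\ge a-(a(1-a)-J)/(1-2a)$. Let $a\downarrow\rho_*$. ∎

### 3.2 Tracer dynamics without the SB

Let $\mathbb P_\rho$ be the law of the negative tracer started at $0$ in the stationary homogeneous TASEP of density $\rho$. By (M), $Y_t$ is stochastically increasing in $\rho$. By reflection, $\mathbb E_{1/2}Y_t=0$.

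**Proposition 4.** *For every $\rho\in(0,1/2)$ there are $v,c>0$ such that, for all large dyadic $L$,*
$$\mathbb P_\rho(Y_L>-vL)\le\exp(-cL/\log^6L).$$

By monotonicity we may assume $\rho\ge1/4$. We first obtain a sublinear drift and then propagate it through the scales.

**Lemma 5.** *If $1/4\le\rho<1/2$, then $\mathbb E_\rho Y_T\le-T^{3/4}$ for all large dyadic $T$.*

*Proof.* Let $\tau$ be the dyadic number in $[\log^3T,2\log^3T)$, and set
$$\delta=\tfrac1{10}(\tfrac12-\rho),\qquad \ell=\lceil\log^{1/3}T\rceil,\qquad g=\ell^2,\qquad R=3\kappa\tau .$$
Run $(\eta,Y)$ at density $\rho$ and $(\xi,Z)$ at density $1/2$ with common clocks and arrows. Start with $\eta_0\le\xi_0$ and $Y_0=Z_0=0$.

Call the pair *$(\beta,\Lambda)$-regular within distance $D$* if both $|\eta(I)-\rho|I||$ and $|\xi(I)-|I|/2|$ are at most $\beta|I|+\Lambda$ for all intervals $I\subset[Y-D,Y+D]$.

*The coupling.* At the times $t_j=2j\tau\le T$ and $s_j=t_j+\tau<T$, we may translate the whole system $(\xi,Z)$.

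* Let $S_j$ ("success") be the event that, at time $s_j$, $Z\ge Y+2g$ and the pair is $(3\delta,K\ell)$-regular within distance $10R$. The constant $K$ is chosen below. On $S_j$, translate left by $g$.
* Let $B_j$ be the event that $Z<Y$ just before $t_{j+1}$. On $B_j$, translate right by $4\kappa\tau$ at time $t_{j+1}$.

The dynamics is translation invariant, and each translation depends only on the past. Undoing the translations therefore produces a system $(\hat\xi,\hat Z)$ with law $\mathbb P_{1/2}$.

Let $\mathcal E$ be the event that the following hold at every multiple $s$ of $\tau$ up to $T$.

1. After any translation at $s$, the pair is $(\delta,\log^2T)$-regular within distance $T$.
2. Each tracer makes at most $\kappa\tau$ jumps in $[s,s+\tau]$.
3. Unless a translation occurs at $s+\tau$, we have $\eta\le\xi$ on $[Y_s-R,Y_s+R]$ throughout $[s+\tau,s+2\tau)$.

Item 2 follows from (S). The total translation is at most $CT$, so item 1 follows from (4) and the stationarity of $\eta$ and $\hat\xi$ on $[-CT,CT]$. Item 3 then follows from Lemma 2. Thus $\mathbb P(\mathcal E^c)\le T^{-10}$ for large $T$.

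On $\mathcal E$ we claim that $Y\le Z$ throughout each $[t_j,s_j)$, and that $B_j$ occurs only after $S_j$. The order holds on $[0,s_0)$ by (M). Suppose it holds just before $s_j$. It then holds just after $s_j$ as well.

* If $S_j$ fails, item 3 and (M) preserve the order up to $t_{j+1}$, so $B_j$ fails.
* If $B_j$ fails, item 3 and (M) preserve the order on $[t_{j+1},s_{j+1})$.
* If $B_j$ occurs, then $Z\ge Y-2\kappa\tau$ just before $t_{j+1}$. The translation gives $Z\ge Y+2\kappa\tau$, which preserves the order for time $\tau$ by item 2.

This proves the claim. It follows that, on $\mathcal E$,
$$\hat Z_T-Y_T\ge\sum_j\big(g\mathbf 1_{S_j}-4\kappa\tau\mathbf 1_{S_j\cap B_j}\big).\tag{8}$$

*A success is rarely lost.* On $S_j$, after the translation, $Z\ge Y+g$ and the pair is $(3\delta,K\ell)$-regular within distance $9R$. By (S), the order survives for time $t=g/(2\kappa)$, except with probability $Ce^{-cg}$.

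Since $\ell=o(t)$, Lemma 2 applies with density gap $4\delta$. It orders the environments near $Y$ from then until $t_{j+1}$. Hence
$$\mathbb P(B_j\mid S_j)\le C\tau^3e^{-cg}=o(1/\tau).\tag{9}$$

*A success is not too rare.* We first show that, with probability at least $1/2$, at time $s_j-1/\tau$ we have $Y\le Z$ and the pair is $(3\delta,\ell)$-regular within distance $11R$.

The order holds on $\mathcal E$. For regularity, start four fresh stationary TASEPs at time $t_j$, with densities $\rho\pm2\delta$ and $\frac12\pm2\delta$. By item 1, (4) and Lemma 2, with probability $1-o(1)$ they sandwich $\eta$ and $\xi$ at time $s_j-1/\tau$, within distance $12R$ of $Y_{t_j}$. Conditionally on the past at $t_j$, they are Bernoulli at that time. By (4), their counts in this window deviate by at most $\delta|I|+\ell$, except with probability $C\tau^2e^{-c\ell}=o(1)$. This proves the assertion.

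Condition on such a state, and write $y=Y$ and $m=\lceil\ell/\delta\rceil$. By regularity, $\eta(I)<\xi(I)$ for every interval in the window with $|I|\ge m$. In particular $\xi$ has at most $m$ holes in $[y-m,y]$.

Extend this interval to the right, if necessary, until it contains exactly $m$ holes of $\xi$. The resulting interval $W$ has length $O(\ell)$ and contains more than $m$ holes of $\eta$. Now prescribe the following events, in order, during the remaining time $1/\tau$.

1. The bonds inside $W$ ring from left to right, and this sweep is made $|W|$ times. This sorts both configurations in $W$, with all holes on the left. Consequently $\eta(y)=0$ and $\xi(y)=1$.
2. A left test arrow occurs at $y$. Then $Y=y-1$, while still $Z\ge y$.
3. For $z=y,\dots,y+2g-1$, bond $z$ rings and then a right test arrow occurs at $z$. Inductively, $\xi(z+1)=1$ and $Z\ge z+1$ after step $z$.

Require also that no other ring or arrow occur within distance $11R+1$ of $y$.

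Each bond rings $O(\ell)$ times, so each interval count changes by $O(\ell)$. Thus $S_j$ occurs, for a suitable constant $K=K(\delta)$.

There are $n=O(\ell^2)$ prescribed events, and the total rate in the window is $O(\tau)$. The prescription therefore has probability at least $c(c/\tau)^n/n!=T^{-o(1)}$. Hence $\mathbb P(S_j)\ge T^{-o(1)}$, uniformly in $j$.

Finally, both sides of (8) have $L^2$ norm $O(T)$, so $\mathcal E^c$ contributes $o(1)$ to their expectations. Using (9) and $\mathbb E\hat Z_T=0$,
$$-\mathbb E_\rho Y_T\ge(g-1)\sum_j\mathbb P(S_j)-1\ge T^{1-o(1)}.\qquad∎$$

*Proof of Proposition 4.*

*Step 1: doubling the time.* Let $1/4\le a<a+\delta\le1/2$, and let $1\le t\le L$ be integers. Run the tracer under $\mathbb P_a$. At time $L$, introduce a fresh environment of density $a+\delta$, with a tracer started at $Y_L+2\kappa t$. Its displacement $D$ over the next $L$ time units is independent of $Y_L$ and has the law of $Y_L$ under $\mathbb P_{a+\delta}$.

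By (S), the new tracer stays ahead of $Y$ for time $t$. Apply (4) to both environments on $[-20\kappa L,20\kappa L]$, with tolerance $\delta/3$ and $\Lambda=(\delta/3)^2t/64$. Lemma 2, centered at $Y_L$ with $R=2\kappa L$, then orders the environments near $Y$ for the remaining time. By (M),
$$Y_{2L}\le Y_L+D+2\kappa t$$
outside an event of probability $p=CL^3e^{-c\delta^4t}$. Monotonicity in the density, (S) and the Cauchy–Schwarz inequality give, for $0<\lambda\le1$,
$$\mathbb E_aY_{2L}\le2\,\mathbb E_{a+\delta}Y_L+2\kappa t+CL\sqrt p,\tag{10}$$
$$\mathbb E_ae^{\lambda Y_{2L}}\le e^{2\kappa\lambda t}\big(\mathbb E_{a+\delta}e^{\lambda Y_L}\big)^2+e^{C\lambda L}\sqrt p.\tag{11}$$

*Step 2: linear drift.* Fix $\rho<\rho_1<\rho_2<1/2$. Take $T=2^{k_0}$ so large that Lemma 5 applies at $\rho_2$ and $\sum_{k\ge k_0}k^{-2}\le\rho_2-\rho_1$.

For $k\ge k_0$, apply (10) with $L=2^k$, $\delta=k^{-2}$ and $t=\lceil\sqrt L\rceil$. Each doubling lowers the density by $k^{-2}$ and raises the mean velocity by at most $CL^{-1/2}$. Therefore, for $T$ large and all dyadic $L\ge T$,
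$$\mathbb E_{\rho_1}Y_L/L\le-T^{-1/4}+CT^{-1/2}=:-v_1<0 .$$

*Step 3: exponential moments.* Let $n$ be large and dyadic, and put
$$\lambda=\log^{-6}n,\qquad f(L,a)=\frac1{\lambda L}\log\mathbb E_ae^{\lambda Y_L}.$$
For $\lambda L\le1$ and $L\ge T$, Taylor expansion and (S) give $f(L,\rho_1)\le-v_1+C\lambda L$. Hence $f(L_0,\rho_1)\le-3v_1/4$ for some dyadic $L_0\asymp\log^6n$.

For $L_0\le L<n$, apply (11) with
$$\delta=\frac{\rho_1-\rho}{\log_2n},\qquad t=\Big\lceil\frac{\beta L}{\log n}\Big\rceil,\qquad \beta=\frac{v_1}{24\kappa}.$$
By Jensen's inequality, $\mathbb E_{a+\delta}e^{\lambda Y_L}\ge e^{-\kappa\lambda L}$. The ratio of the second term in (11) to the first is therefore at most
$$CL^{3/2}\exp\big(C\lambda L-cL/\log^5n\big)\le n^{-c'}\le\lambda t .$$
It follows that $f(2L,a)\le f(L,a+\delta)+3\kappa\beta/\log n$.

There are at most $\log_2 n\le 2\log n$ doublings, so $f(n,\rho)\le-3v_1/4+6\kappa\beta=-v_1/2$. Markov's inequality proves the proposition with $v=v_1/4$. ∎

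### 3.3 Tracer dynamics with the SB

#### Positive tracer

*Proof of Theorem 1.* Normalize the heights of $\eta^\pm$ so that
$$N_0^+(0)=0,\qquad N_t^+(y)-N_t^-(y)=\mathbf 1_{\{y<X_t\}} .$$
One of $\eta^\pm$ is the steady process $\eta$. The limits in Lemma 3 therefore hold for both.

*Step 1: a tracer that stays on the right is fast.* Let $X_0\ge1$ and $0<w<\Delta$. Choose $a>\rho_*$ with $w<1-2a$, and put $G=N^+-N^a$. By Lemma 3,
$$G_0(z)\ge H:=\inf_{z'\ge0}\big[\zeta_0^a((0,z'])-\eta_0((0,z'])\big]-1>-\infty\qquad\text{for all }z\ge0.$$
By (6) and (7), $G_u(0)\le Q_{0,u}-N^a_u(0)\to-\infty$.

Put $y_t=\lfloor wt\rfloor$. By Lemma 1(c), for all large $t$ an $N^a$-optimal path from $(y_t,t)$ first reaches $0$ at a time $u_t\ge ct$. Let $T_*$ be the smallest integer, at least $1/w$, such that for all $t\ge T_*$ this path reaches $0$ and
$$Q_{0,u_t}-N^a_{u_t}(0)<H.$$
Then $T_*$ is almost surely finite and does not depend on $X_0$.

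For $t\ge T_*$, (3) gives $G_t(y_t)<H$. An $N^+$-optimal path from $(y_t,t)$ must therefore reach $0$, since otherwise (3) would give $G_t(y_t)\ge H$. Applying (3) to $N^+-N^-$ along this path, we obtain
$$t\ge T_*\ \text{ and }\ X_s\ge1\text{ for all }s\le t\quad\Longrightarrow\quad X_t>y_t.\tag{12}$$

*Step 2: the tracer chooses a side.* Suppose that $T_*\le T$ and the SB does not ring during $[0,T]$. Then $X\ge1$ up to time $T$. Afterwards (12) keeps $X\ge2$, so it never crosses the SB.

Deleting rings of the SB can only lower $Q$, and hence $T_*$. Given $\eta_0$, the probability of never crossing is therefore at least
$$\sup_Te^{-rT}\,\mathbb P(T_*\le T\mid\eta_0)>0 .$$
Reflection treats $X_0\le0$. We obtain a lower bound $\phi(\eta_0)$ that is valid for all $X_0$ and positive $\mu_r$-almost surely.

Let $E$ be the event of finitely many crossings. The Markov property gives $\mathbb P(E\mid\mathcal F_s)\ge\phi(\eta_s)$. By Lévy's zero–one law, the left side tends to $0$ on $E^c$. Since $\eta_s\sim\mu_r$, we get $\mathbb P(E^c)\le\mu_r(\phi\le\beta)$ for every $\beta>0$. Thus $\mathbb P(E)=1$.

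Applying (12) or its reflection from each integer starting time, and letting $w\uparrow\Delta$, gives $\liminf|X_t|/t\ge\Delta$.

*Step 3: the upper bound.* Let $\Delta<w<1$ and $y_t=\lfloor wt\rfloor$. Choose $b<\rho_*$ with $1-2b<w$, and put $G=N^--N^b$.

For large $t$, an $N^b$-optimal path from $(y_t,t)$ avoids $0$ and ends at $z=(w-1+2b)t+o(t)$. By (3) and Lemma 3,
$$G_t(y_t)\le G_0(z)=-(\rho_*-b)z+o(t)\longrightarrow-\infty .$$
Let $x_1=\max(X_0,0)$. Since $J>b(1-b)$, we have $\inf_uG_u(x_1)\ge\inf_uG_u(0)-x_1>-\infty$. By (3), for large $t$ an $N^-$-optimal path from $(y_t,t)$ cannot reach $x_1$.

That path therefore ends to the right of $X_0$. Applying (3) to $N^+-N^-$ gives $X_t\le y_t$. Letting $w\downarrow\Delta$ and using reflection yields $\limsup|X_t|/t\le\Delta$.

Finally, reflection exchanges the starting sites $0$ and $1$ and reverses the velocity. This gives the statement about signs. ∎

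#### Negative tracer

*Proof of Theorem 2.* Write $Y^y$ for the tracer started at $y$. All tracers use the same arrows, so they are ordered and stay together after meeting. Steps 1 and 2 assume $r<1$.

*Step 1: a restoring drift.* Fix $a\in(\rho_*,1/2)$, take $v$ from Proposition 4 at density $a$, and let $A=10\kappa$. For large dyadic $L$ and all $y\ge AL$,
$$\mathbb P(Y^y_L>y-vL)\le\exp(-cL/\log^6L).\tag{13}$$
Indeed, by (5), $\eta_0\le\zeta_0^a$ on $[L,\infty)$ except with probability $Ce^{-cL}$. By Lemma 1(a), with $n=2\kappa L$ and center $y$, the SB and the sites left of $L$ do not influence the sites within distance $2\kappa L$ of $y$ before time $L$. The two environments therefore remain ordered there. Now (S), (M) and Proposition 4 give (13).

*Step 2: confinement at all times.* Fix $t$ and a large dyadic $L\ge Y_0$, and let $m=\lceil A/v\rceil$. Going backward from $t$, divide time into $m$ blocks of length $L$, then $m$ blocks of length $2L$, and so on. Truncate the earliest block at time $0$.

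Call a complete block of length $L'$ *good* if every tracer starting it at some $y\in[AL',2AL']$ ends it at or below $y-vL'$. By monotonicity, a tracer entering a good block at any $y\le2AL'$ leaves it at or below $\max(y,AL')-vL'$. Thus good blocks preserve the bound $AL'$, and $m$ of them reduce the bound $2AL'$ to $AL'$.

Suppose the earliest block has nominal length $L'$. By (S), the tracer leaves it at or below $Y_0+\kappa L'\le AL'$, except with probability $e^{-cL'}$. If all later blocks are good, descending through the scales gives $Y_t\le AL$. Stationarity, (13) and a union bound now yield
$$\mathbb P(Y_t>AL)\le e^{-cL}+\sum_{k\ge0}C2^kL\exp\Big(-\frac{c\,2^kL}{\log^6(2^kL)}\Big).$$
Together with reflection, for all $x$ large enough depending on $Y_0$,
$$\sup_t\mathbb P(|Y_t|\ge x)\le\exp(-cx/\log^6x).\tag{14}$$

*Step 3: carrying tracers to a given point.* Here $r\le1$. Let $x\ge M$, and suppose that at time $s$ there is a particle at some $z_0\in[-M',-M]$. We claim that, with conditional probability at least $c^{\,x+M'}$, all tracers in $[-M,x]$ at time $s$ are at $x$ at time $s+x+M'$.

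Use one unit of time for each $z=z_0,\dots,x-1$. During that unit, require that

* bond $z$ rings, and afterwards a right test arrow occurs at $z$;
* bond $z+1$ does not ring;
* no left arrow occurs at $z$ or $z+1$, and no right arrow occurs at $x$.

Each such requirement has probability at least $c$. Inductively, after step $z$ the site $z+1$ is occupied and the tracers lie in $[z+1,x]$. In any remaining units of time, forbid arrows at $x$. This proves the claim.

Let $\sigma$ be the meeting time of two tracers $Y\le Y'$. The claim with $x=M$ gives
$$\mathbb P(-M\le Y_t<Y'_t\le M)\le\mu_r\big(\eta([-M',-M])=0\big)+c^{-(M+M')}\,\mathbb P(t<\sigma\le t+M+M').$$
Under $\mu_r$ there are infinitely many particles on the left, by Lemma 3 and reflection when $r<1$. Letting $t\to\infty$ and then $M'\to\infty$, we obtain
$$\mathbb P(-M\le Y_t<Y'_t\le M)\longrightarrow0\qquad\text{for every }M.\tag{15}$$

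*Step 4: proof of (a).* By (14) and (15), any two tracers meet almost surely. Extend the steady state to negative times. For $s'>s$, compare the tracers started from $0$ at the times $-s'$ and $-s$.

By (14), the first lies in $[-M,M]$ at time $-s$ with probability close to $1$, uniformly in $s$ and $s'$. Both are then enclosed by the tracers started from $\pm M$ at time $-s$. For large $s$, these have met by time $0$ with probability close to $1$.

The law of $Y^0_t$ is therefore Cauchy in total variation and has a limit $\pi$. Since all tracers meet, the limit does not depend on $Y_0$. It is symmetric by reflection. Inequality (14) gives convergence of moments and the upper bound in (2).

For the lower bound, choose $M$ and $M'$ so that, for all $s$, with probability at least $1/2$ we have $|Y_s|\le M$ and a particle in $[-M',-M]$. Step 3 and the limit $s\to\infty$ give $\pi(x)\ge\frac12c^{\,x+M'}$ for $x\ge M$.

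*Step 5: proof of (b).* When $r=1$, the events $\{Y_t^y=y+x\}$ for $y=1,\dots,n$ all have probability $\mathbb P(Y_t^0=x)$. By (15), their pairwise intersections have vanishing probability. Hence $\limsup_t\mathbb P(Y^0_t=x)\le1/n$ for every $n$. ∎

**Table 1.** Numerical observations of [6] and the long-time behavior proved here.

| Quantity | Simulations [6] | Theorems 1 and 2 |
|---|---|---|
| Positive tracer, $1-r>0.2$ | constant drift | velocity exactly $\pm\Delta$ |
| Positive tracer, $0<1-r<0.2$ | slow drift or none | velocity $\pm\Delta\ne0$ |
| Negative tracer, $0<1-r<0.2$ | anomalous diffusion | converges in law to $\pi$ |
| Tail exponent $\gamma=\lim\frac{\log\log(1/\pi(x))}{\log x}$ | about $0.6$ | $1$ |

## 4. Summary with Remarks

Every SB repels the positive tracer ballistically and confines the negative tracer. Neither property has a threshold near $1-r=0.2$. By [5], $\Delta$ is smaller than any power of $1-r$ as $r\to1$, which is consistent with the absence of a visible effect in simulations of weak defects.

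Soh and Ha proposed two forms for the stationary law. The pure stretched exponential with $\gamma\simeq0.6$ is excluded as an asymptotic law by (2), although it may fit an intermediate range. Their other form, an exponential with a sublinear correction in the exponent, is compatible with (2).

The results concern the infinite system, and a negative tracer with its own clocks and rates satisfying (1). We have not determined whether the logarithmic factor in (2) can be removed. We also give no useful dependence of the constants on $r$, so the crossover times and confinement lengths fitted in [6] are not established here.
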